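\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\pri}{\mathrm{pri}}
\newcommand{\por}{\pi^{\mathrm{or}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nm}[1]{\|#1\|_1}
\DeclareMathOperator{\logit}{logit}

\title{Sharp Threshold and Exact Risk of Mean Field\\ Variational Inference for Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Batch Coordinate Ascent Variational Inference (BCAVI) in the Stochastic Block Model with $n$ nodes and $k$ communities. Zhang and Zhou proved that, from a warm start, it converges linearly to the minimax rate when $nI/k^3\to\infty$, where $I$ is the R\'enyi divergence between the two edge distributions. For communities of nearly equal size, we replace this condition by a sharp threshold of order $nI/k\asymp\log k$. Above the threshold BCAVI converges linearly to the optimal rate, and below it no estimator can supply the warm start. We also determine the leading constant of the risk. Above the threshold, and when $nI/k=O(\log(n/k))$, the iterates agree to first order with the posterior of an oracle that knows all other labels, and rounding them attains the Bayes risk up to a factor $1+o(1)$. With an added projection step, the algorithm attains the minimax rate down to the information-theoretic threshold for consistent recovery. This rate is given by Gallager's random coding exponent.
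\end{abstract}

\section{Introduction}

Mean field variational inference approximates a posterior distribution by a product measure, which is usually computed by coordinate ascent \cite{blei}. The objective is not convex, so results on its global optimum do not describe what the algorithm returns. Community detection in the Stochastic Block Model (SBM) is one of the few high-dimensional problems in which the iterations themselves have been analyzed.

The basic result is due to Zhang and Zhou \cite[Theorem 3.1]{zz20}. For $k$ communities of nearly equal size, they showed that BCAVI, started with loss at most a small multiple of $n/k$, converges linearly to the loss $n\exp(-(1-o(1))nI/k)$, provided that $nI/k^3\to\infty$. This rate is known to be minimax under the much weaker condition $nI/(k\log k)\to\infty$ \cite{zz16}. Two questions remain: how much signal does BCAVI need, and what is hidden in the $o(1)$ in the exponent?

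Later work has gone in other directions. Sarkar, Wang and Mukherjee \cite{swm} showed that a random start leads to an uninformative fixed point when the edge probabilities are re-estimated, so some assumption on the initializer is needed. Li and Le \cite{lile} studied a thresholded variant in sparse networks. Liu, Wang and Yue \cite{lwy} obtained the optimal exponent of the expected loss for variational EM with a general connectivity matrix and fixed $k$. For other algorithms, Zhou and Li \cite{zl} and Zhou \cite{zhou} matched the oracle risk up to a constant factor. These last three papers allow more general connectivity than we do, but they do not identify the leading constant.

In this paper we answer both questions. We compare BCAVI with the oracle $\por$, whose $i$-th row is the posterior of the $i$-th label given all other labels and the true parameters. Let $R$ be its expected loss.

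\medskip
\noindent\textit{An Informal Statement of the Main Result:} Suppose that the communities have comparable sizes and that $R$ is smaller than $n/k$ by a factor $e^{-\varepsilon nI/k}$. With high probability, for every warm start and all $s\ge0$,
\[
\ell(\pi^{(s+1)},Z^*)\le Re^{o(nI/k)}+\tfrac12\,\ell(\pi^{(s)},Z^*).
\]
If also $nI/k=O(\log(n/k))$, which is automatic when $R\ge1$, then after $O(\log n)$ iterations
\[
\E\nm{\pi^{(s)}-\por}=o(R).
\]

The hypothesis on $R$ says that the oracle itself would qualify as a warm start. For nearly equal sizes it becomes $nI_*/k\ge(1+\varepsilon)\log k$, with an explicit $I_*\in[I/2,I]$, and we show that a warm start cannot be computed from the graph below this threshold. The second display implies that BCAVI attains the Bayes risk with constant one, which appears to be new even for $k=2$. Our recursion also holds without the assumptions $p=o(1)$ and, for nearly equal sizes, $p\asymp q$, both of which are made in \cite{zz20}.

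We follow \cite{zz20} in splitting each update into an oracle term and a perturbation; see also \cite{gz}. They bound the perturbation by an operator norm, which costs a power of $k$. We instead round the soft assignment at random and take a union bound over hard assignments, in the spirit of discrepancy bounds for random graphs \cite{fo}. This costs only $\log k$. The oracle risk is evaluated with Gallager's bound \cite{gallager}, and our lower bounds refine the reduction to single-node tests in \cite{zz16}.

\paragraph{Organization} Section \ref{sec:method} describes the model and the algorithm. Section \ref{sec:theory} states the main results. Section \ref{sec:disc} treats weaker signals and unbounded ratios $p/q$, and lists what remains open. The main proofs are in Section \ref{sec:proofs}. The other proofs and the auxiliary lemmas are in the appendices.

\paragraph{Notation} For a matrix $X$, $\nm X=\sum_{i,a}|X_{ia}|$, and $X_{i\cdot}$ and $X_{\cdot a}$ are its rows and columns. We write $\kl(x\|y)$ for the Kullback--Leibler divergence of $\Ber(x)$ from $\Ber(y)$, and $\psi$ for the digamma function. All parameters may depend on $n$, and statements are for $n$ large. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the constants $c_0,\beta,\varepsilon$ in the hypotheses.

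\section{Mean Field Method for Community Detection}\label{sec:method}

\subsection{The Stochastic Block Model}
Nodes $i\in[n]$ have labels $z_i\in[k]$, where $k\ge2$ is known. Community $a$ has $n_a$ members, and $Z^*_{ia}=\mathbb I\{z_i=a\}$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries $A_{ij}$, $i<j$, are independent, with law $\Ber(p)$ if $z_i=z_j$ and $\Ber(q)$ otherwise. The parameters $p>q>0$ are unknown. Let $\Pi_1$ be the set of $n\times k$ matrices whose rows are probability vectors.

\subsection{Batch Coordinate Ascent Variational Inference}
Give $z_i$ the prior $\pi^\pri_{i\cdot}$, and give $p$ and $q$ Beta priors with parameters $(\alpha_p^\pri,\beta_p^\pri)$ and $(\alpha_q^\pri,\beta_q^\pri)$. For $\pi\in\Pi_1$, set
\begin{align*}
\alpha_p&=\alpha_p^\pri+\sum_{i<j}A_{ij}(\pi\pi^T)_{ij},&
\beta_p&=\beta_p^\pri+\sum_{i<j}(1-A_{ij})(\pi\pi^T)_{ij},
\end{align*}
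and define $\alpha_q,\beta_q$ in the same way with $1-(\pi\pi^T)_{ij}$ in place of $(\pi\pi^T)_{ij}$. Define $t$ and $\lambda$ by
\begin{align*}
2t&=[\psi(\alpha_p)-\psi(\beta_p)]-[\psi(\alpha_q)-\psi(\beta_q)],\\
2t\lambda&=[\psi(\beta_q)-\psi(\alpha_q+\beta_q)]-[\psi(\beta_p)-\psi(\alpha_p+\beta_p)].
\end{align*}
BCAVI \cite[Algorithm 1]{zz20} is the iteration $\pi^{(s+1)}=F(\pi^{(s)})$, where $F(\pi)\in\Pi_1$ is given by
\[
F(\pi)_{ia}\propto\pi^\pri_{ia}\exp\Big[2t\sum_{j\ne i}\pi_{ja}(A_{ij}-\lambda)\Big].
\]

\subsection{The Oracle}
Let $2t^*=\log\frac{p(1-q)}{q(1-p)}$ and $2t^*\lambda^*=\log\frac{1-q}{1-p}$. Define
\[
X_{ia}=2t^*\sum_{j\ne i}Z^*_{ja}(A_{ij}-\lambda^*),\qquad \por_{ia}\propto e^{X_{ia}},\qquad R=\E\nm{\por-Z^*}.
\]
Under a uniform prior, $\por_{i\cdot}$ is the conditional law of $z_i$ given $A$ and the other labels $z_{-i}$. To \emph{round} a matrix in $\Pi_1$ is to give each node its most probable label, with ties going to the smallest index. Let $N$ be the number of nodes that the rounded oracle misclassifies.

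\section{Theoretical Justifications}\label{sec:theory}

\subsection{Loss Function}
As in \cite{zz20}, $\ell(\pi,Z^*)$ is the minimum of $\nm{\pi-Z^*}$ over relabelings of the communities. Likewise $d(\hat z,z)$ is the Hamming distance minimized over relabelings. If $\hat z$ is obtained by rounding $\pi$, then $d(\hat z,z)\le\ell(\pi,Z^*)$.

\subsection{Ground Truth}
Let $\bar n=\min_{a\ne b}(n_a+n_b)/2$. Put $m=\bar n$ if $k\ge3$, and $m=\min(n_1,n_2)$ if $k=2$. Then $m\le\bar n\le n/k$ and $m\le n-\max_an_a$. Define
\[
\chi(v)=-\log\big[p^vq^{1-v}+(1-p)^v(1-q)^{1-v}\big],\qquad I=2\chi(1/2),\qquad J=mI .
\]
Let $w=\max_{i,a,b}\pi^\pri_{ia}/\pi^\pri_{ib}$, and let $\alpha_0$ be the largest of the four Beta hyperparameters. For a constant $c_0>0$, our standing assumption is
\begin{equation}\label{A}
c_0p\le q<p\le1-c_0,\qquad J\to\infty,\qquad \alpha_0=o(nm(p-q)).
\end{equation}
The community sizes are \emph{comparable} if $\max_an_a\le\beta\min_an_a$ for a constant $\beta$, and \emph{nearly equal} if $\max_a|kn_a/n-1|\to0$.

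\subsection{Theoretical Justifications for BCAVI}
The first theorem allows arbitrary community sizes and priors. Set
\[
\nu=\log(en/m),\qquad \kappa=\tfrac12\min\big\{1,\sqrt{\nu/J}\big\}.
\]

\begin{theorem}\label{thm:general}
Assume \eqref{A} and $J\ge(1+\varepsilon)\log(nkw/m)$ for a constant $\varepsilon>0$. There are a constant $\delta>0$ and a sequence $\eta=o(1)$ such that, with probability at least $1-e^{-\sqrt J}-7/n$,
\begin{equation}\label{rec}
\ell(\pi^{(s+1)},Z^*)\le nkw\,e^{-(1-\eta)\bar nI}+\kappa\,\ell(\pi^{(s)},Z^*)
\end{equation}
for all $s\ge0$ and all $\pi^{(0)}$ with $\ell(\pi^{(0)},Z^*)\le\delta m$.
\end{theorem}

Since the statement is uniform in $\pi^{(0)}$, the initializer may depend on $A$. The next theorem compares BCAVI with the oracle.

\begin{theorem}\label{thm:oracle}
Assume \eqref{A}, $w=1$, comparable sizes, and $R\le me^{-\varepsilon J}$ for a constant $\varepsilon>0$.
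\begin{enumerate}
\item[(i)] The conclusion of Theorem \ref{thm:general} holds with the first term of \eqref{rec} replaced by $Re^{\eta J}$.
\item[(ii)] If also $m\ge e^{\varepsilon J}$ and $\alpha_0=o(n)$, then for a constant $C$,
\[
\E\Big[\sup_{\nm{\pi^{(0)}-Z^*}\le\delta m}\ \sup_{s\ge CJ}\ \nm{\pi^{(s)}-\por}\Big]=o(R).
\]
\end{enumerate}
\end{theorem}

In (ii), the condition $m\ge e^{\varepsilon J}$ holds whenever $R\ge1$, and it gives $CJ=O(\log n)$. For nearly equal sizes we can make $R$ and the hypothesis on it explicit. Define
\[
\cE=\max_{0\le\rho\le1}\Big\{(1+\rho)\frac nk\,\chi\Big(\frac1{1+\rho}\Big)-\rho\log k\Big\},\qquad
I_*=\max_{1/2\le v\le1}\chi(v).
\]
The function $\chi$ is concave, with $\chi(0)=\chi(1)=0$ and $\chi'(1)=-\kl(p\|q)$. Hence
\begin{equation}\label{compare}
I/2\le I_*\le\min\{I,\kl(p\|q)/2\},\qquad nI/k-\log k\le\cE\le nI/k .
\end{equation}

\begin{theorem}\label{thm:rate}
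Assume \eqref{A}, $w=1$ and nearly equal sizes. Then $R$ and $\E N$ both equal $n\exp(-\cE+o(J))$. If
\begin{equation}\label{thr}
nI_*/k\ge(1+\varepsilon)\log k,
\end{equation}
then $R\le me^{-cJ}$. Consequently, with probability $1-o(1)$,
\[
\ell(\pi^{(s)},Z^*)\le n\exp(-(1+o(1))\cE)
\]
for all $s\ge2J/\log(1/\kappa)$ and all $\pi^{(0)}$ with $\ell(\pi^{(0)},Z^*)\le\delta m$.
\end{theorem}

The rate, the threshold and the leading constant are all optimal, as the following theorem shows. In it, estimators may use $p$ and $q$.

\begin{theorem}\label{thm:lower}
Let $z_1,\dots,z_n$ be independent and uniform on $[k]$. Assume $n/(k\log k)\to\infty$, $w=1$, and \eqref{A} with $m=n/k$.
\begin{enumerate}
\item[(i)] There is $\eta=o(1)$ such that, with $x_n=n\exp(-\cE-\eta J)$, every estimator satisfies $\E d(\hat z,z)\ge x_n$. If $x_n\ge1$, it also satisfies $\p(d(\hat z,z)\le x_n)\to0$. If $nI_*/k\le(1-\varepsilon)\log k$, then every estimator satisfies $\p(\ell(\hat\pi,Z^*)\le n/k)\to0$.
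\item[(ii)] Assume \eqref{thr}, $n/k\ge e^{\varepsilon J}$ and $\alpha_0=o(n)$. Every estimator satisfies $\E d(\hat z,z)\ge(1-o(1))\E N$. There are constants $\delta,C>0$ such that, if $\pi^{(0)}$ is computed from $A$ and $\hat z$ is obtained by rounding $\pi^{(s)}$ with $s\ge CJ$, then
\[
\E d(\hat z,z)\le(1+o(1))\E N+n\,\p\big(\ell(\pi^{(0)},Z^*)>\delta n/k\big).
\]
\end{enumerate}
\end{theorem}

The proof of (i) uses only labelings with nearly equal sizes, so it also gives a minimax lower bound over that class.

\medskip
\noindent\textit{Remark 1 (Conditions on the parameters).} For $k\ge3$, the result of \cite{zz20} requires $J/(nkw/m)\to\infty$ and has contraction coefficient $\sqrt{(nkw/m)/J}$. Theorem \ref{thm:general} replaces $nkw/m$ by its logarithm, or less, in both places. Two of our conventions are more restrictive than theirs when the sizes are not comparable: we bound $\alpha_0$ on the scale $nm(p-q)$ rather than $n^2(p-q)/k$, and for $k=2$ we take $m$ to be the smaller size.

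When $p/q\to1$ we have $\chi(v)\sim2v(1-v)I$. The threshold \eqref{thr} is then $nI/k=2\log k$, and up to $o(J)$,
\[
\cE=\begin{cases}J-\log k,&J\ge2\log k,\\ (\sqrt{2J}-\sqrt{\log k})^2,&\frac12\log k\le J\le2\log k.\end{cases}
\]

\noindent\textit{Remark 2 (Initialization).} The radius $\delta m$ has the right order when $k\ge3$ or the sizes are comparable. Replace the columns of $Z^*$ for the two smallest communities by their average. This start has loss $2\bar n$. If $w=1$, the two columns stay equal forever, so the loss never falls below $2\bar n$.

Under \eqref{thr}, Theorem \ref{thm:whole} below supplies a warm start by exhaustive search. Two polynomial-time initializers are also available.

First, suppose the sizes are equal and $q\asymp p$. Fei and Chen \cite[Theorem 2]{fc} prove that, when $nI\ge Ck^2$, a rounded semidefinite program misclassifies at most a fraction $Ce^{-cnI/k}$ of the nodes with probability $1-o(1)$. For $C$ large and $J\to\infty$ this is a warm start, so the combined procedure is optimal under $nI\ge Ck^2$ in place of $nI/k^3\to\infty$.

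Second, suppose $k$ and $p/q$ are fixed, $p\to0$, $np\to\infty$ and the community proportions are bounded below. The regularized spectral method of \cite[Theorem 3.1]{lwy} misclassifies a fraction $O(1/(np))$ of the nodes, except with probability $O(e^{-10np})$. When $np=O(\log n)$, Theorem \ref{thm:lower}(ii) shows that this method followed by BCAVI has $1+o(1)$ times the Bayes risk.

\section{Discussion}\label{sec:disc}

\subsection{The Whole Range of Consistent Recovery}
Below the threshold \eqref{thr} the optimal loss exceeds the size of a community, but it may still be $o(n)$. In that range we measure the quality of the initializer column by column. Given $\pi^{(0)}$ and $\delta_n>0$, let
\[
\mathcal C=\big\{\pi\in\Pi_1:\max_a\nm{\pi_{\cdot a}-\pi^{(0)}_{\cdot a}}\le\delta_nn/k\big\}.
\]
\emph{Projected BCAVI} takes $\pi^{(s+1)}$ to be a point of $\mathcal C$ nearest to $F(\pi^{(s)})$ in $\ell_1$. This step is a linear program.

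\begin{theorem}\label{thm:whole}
Assume \eqref{A} and $w=1$.
\begin{enumerate}
\item[(i)] Suppose the sizes are nearly equal and $(n/k)\kl(p\|q)\ge(2+\varepsilon)\log k$. Then $\cE\asymp J$. There are $\delta_n\to0$ and an initializer, computed from $A,p,q$ and a bound on $\max_a|kn_a/n-1|$, for which projected BCAVI satisfies $\ell(\pi^{(s)},Z^*)\le n\exp(-(1+o(1))\cE)$ for all $s\ge CJ$, with probability $1-o(1)$.
\item[(ii)] Suppose the labels are independent and uniform, with $m=n/k$ in \eqref{A}, and $(n/k)\kl(p\|q)\le(2-\varepsilon)\log k$. Then every estimator has $\E d(\hat z,z)\ge(\varepsilon/2-o(1))n$.
\end{enumerate}
\end{theorem}

With Theorem \ref{thm:lower}(i), this extends the minimax rate of \cite{zz16} from $nI/(k\log k)\to\infty$ down to the threshold for consistency. By \eqref{compare}, part (i) applies under \eqref{thr}, and its output is then a warm start for ordinary BCAVI. The factor $2$ is the one found for a single hidden community in \cite{hwx}, whose dense subgraph argument we adapt, and for detection with many communities in \cite{bmnn}. Part (ii) is a Fano argument as in \cite{cx}.

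\subsection{Unbounded Ratio of Edge Probabilities}
The assumption $q\ge c_0p$ can be dropped from the recursion. When $q/p\to0$ we have $I_*\sim I$, and the following is the limiting form of Theorem \ref{thm:rate}.

\begin{theorem}\label{thm:ratio}
Assume \eqref{A} with $q\ge c_0p$ replaced by $q/p\to0$. Assume also $w=1$, nearly equal sizes and $J\ge(1+\varepsilon)\log k$. Then the conclusion of Theorem \ref{thm:general} holds with the first term of \eqref{rec} replaced by $ne^{-(1-\eta)J}$.
\end{theorem}

\subsection{What Remains Open}
Between the thresholds of Theorems \ref{thm:whole} and \ref{thm:rate}, we do not know whether the projection can be omitted, and we obtain the exponent of the risk but not its leading constant. For $q/p\to0$ we prove only an upper bound. We do not provide a polynomial-time initializer for $nI=o(k^2)$.

\section{Proofs of Main Theorems}\label{sec:proofs}

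Write $\sigma=(p-q)/p$ and $W=A-\E A$. Since $p\le1-c_0$, the divergence $I$ is comparable to the squared Hellinger distance, so $I\asymp\sigma^2p$. Under \eqref{A} we also have $t^*\asymp\sigma$, $q<\lambda^*<p$ and $\kl(p\|q)\asymp\kl(q\|p)\asymp I$.

The variable $X_{ia}$ is the log-likelihood ratio of $\Ber(p)$ to $\Ber(q)$ for the pairs joining $i$ to community $a$. For fixed $i$, these variables are independent. For $a\ne z_i$ let $L_{ia}=X_{ia}-X_{iz_i}$. Then
\begin{equation}\label{mgf}
\E e^{L_{ia}}=1,\qquad \E e^{L_{ia}/2}=e^{-(n_a+n_{z_i}-1)I/2}.
\end{equation}
Put $S_i=\sum_{a\ne z_i}e^{L_{ia}}$ and $u_i=1-\por_{iz_i}=S_i/(1+S_i)$, so that $R=2\sum_i\E u_i$.

For $\pi\in\Pi_1$ write $\theta=\pi-Z^*$ and
\[
B=\nm\theta,\quad B_\infty=\max_a\nm{\theta_{\cdot a}},\quad \Delta_i=\max_a|(W\theta)_{ia}|,\quad
\omega(\pi)=\max\Big\{\frac{B_\infty}m,\frac{B\max_an_a}{nm}\Big\}.
\]
Always $\omega(\pi)\le B/m$, and for comparable sizes $\omega(\pi)\le\beta B_\infty/m$.

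\subsection{Proof of Theorem \ref{thm:general} and Theorem \ref{thm:oracle}(i)}\label{sec:main}

We have $\nu\lesssim J$ in both theorems. This is immediate in Theorem \ref{thm:general}. In Theorem \ref{thm:oracle} it follows from $R\le m$ and the bound $R\ge ne^{-CJ}$ of Lemma \ref{lem:tilt}. In particular $k\le e^{CJ}$. When the sizes are comparable we can therefore fix a constant $M\ge1$ such that
\begin{equation}\label{M}
\varrho:=ke^{-MJ/2}\quad\text{satisfies}\quad n\varrho=o(R).
\end{equation}
Otherwise take $M=1$. The key step is to show that few nodes feel a large perturbation.

\begin{lemma}\label{lem:key}
With probability at least $1-e^{-MJ}/n^2$, the following holds for all $\pi\in\Pi_1$ and all positive $y,\kappa',\tilde B,\tilde b$ with $\kappa'\le1$, $B\le\tilde B\le4n$ and $B_\infty\le\tilde b$. If
\begin{equation}\label{keycond}
\frac y2\log\Big(1+\frac y{p\tilde b}\Big)>\frac8{\kappa'}\log\frac{2enk}{\kappa'\tilde B}+2MJ,
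\end{equation}
then fewer than $\kappa'\tilde B$ nodes have $\Delta_i>y$.
\end{lemma}

\begin{proof}
Let $H(x)=x\log(2enk/x)$. This function is concave and increasing on $[0,4n]$, and $H'\ge\log4$ on $(0,n]$. Hence $\sum_{r=1}^ne^{-H(r)}\le1/n$.

Consider a set $T$ of $r\ge1$ nodes, each with a label $a(i)$ and a sign $\xi_i$. There are at most $e^{H(r)}$ such choices. Consider also a hard assignment $Z$ that differs from $Z^*$ in $r'$ rows. There are at most $e^{H(r')}$ of these. The variable
\[
Y=\frac12\sum_{i\in T}\xi_i\,[W(Z-Z^*)]_{i,a(i)}
\]
has the form $\sum_{i<j}c_{ij}W_{ij}$, with $|c_{ij}|\le1$ and $\sum_{i<j}|c_{ij}|\le V:=\frac12\sum_{i\in T}\nm{(Z-Z^*)_{\cdot a(i)}}$. Let $\Phi(\tau)=e^\tau-1-\tau$. By Lemma \ref{lem:chernoff} and a union bound, with the stated probability
\begin{equation}\label{hard}
\tau Y\le pV\Phi(\tau)+2H(r)+2H(r')+MJ
\end{equation}
for all these choices and all $\tau>0$. The case $r'=0$ is trivial.

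Fix $A$ in this event and fix $\pi$. Let $T=\{i:\Delta_i>y\}$, suppose that $r=|T|\ge\kappa'\tilde B$, and choose $a(i),\xi_i$ so that $\xi_i(W\theta)_{i,a(i)}=\Delta_i$. Average \eqref{hard} over $Z$ with independent rows drawn from $\pi$. The mean of $Y$ is at least $ry/2$. Because $Z^*$ is binary, the mean of $|Z_{ja}-Z^*_{ja}|$ is $|\theta_{ja}|$, so the mean of $V$ is at most $r\tilde b/2$. The mean of $r'$ is $B/2$, so that of $H(r')$ is at most $H(\tilde B)$. Therefore
\[
\tau y-p\tilde b\,\Phi(\tau)\le\frac{4H(r)+4H(\tilde B)+2MJ}r\le\frac8{\kappa'}\log\frac{2enk}{\kappa'\tilde B}+2MJ .
\]
Take $x=y/(p\tilde b)$ and $\tau=\log(1+x)$. The left side equals $p\tilde b[(1+x)\log(1+x)-x]$, which is at least $(y/2)\log(1+x)$. This contradicts \eqref{keycond}.
\end{proof}

Let $\cG$ be the event that the conclusions of Lemmas \ref{lem:key} and \ref{lem:param} hold, so that $\p(\cG^c)\le7e^{-MJ}/n$. We work on $\cG$ and proceed in three parts.

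\medskip
\noindent\textbf{Part One: Comparison of the Scores.} Let $\omega(\pi)\le\omega\le\omega_0$, where $\omega_0$ is a small constant. By Lemma \ref{lem:param},
\[
|t/t^*-1|+\frac{|\lambda-\lambda^*|}{p-q}\lesssim\zeta:=\sqrt\omega+\zeta_n,\qquad \zeta_n:=n^{-1/3}+\frac{\alpha_0}{nm(p-q)}=o(1).
\]
For $a\ne b=z_i$, the log odds used by BCAVI, without the prior, are
\begin{align*}
L'_{ia}&=2t\sum_{j\ne i}(\pi_{ja}-\pi_{jb})(A_{ij}-\lambda)\\
&=\frac t{t^*}L_{ia}+2t(\lambda^*-\lambda)(n_a-n_b+1)+2t\sum_{j\ne i}(\theta_{ja}-\theta_{jb})(\E A_{ij}-\lambda)+2t[(W\theta)_{ia}-(W\theta)_{ib}].
\end{align*}
Since $t\asymp\sigma$, $|\E A_{ij}-\lambda|\lesssim p-q$ and $\sigma(p-q)\asymp I$, we get
\begin{equation}\label{score}
|L'_{ia}-L_{ia}|\lesssim\zeta|L_{ia}|+\zeta(n_a+n_b)I+\omega J+\sigma\Delta_i .
\end{equation}

\noindent\textbf{Part Two: One Iteration.} We claim that for a large constant $C_1$, at most $\kappa B/4$ nodes have
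\begin{equation}\label{coarse}
\Delta_i>C_1\Big(\frac1{\log(1/\omega)}+\frac1{\sqrt J}\Big)m(p-q).
\end{equation}
We may assume $\theta\ne0$. Put $\Lambda=\log(m/B_\infty)\ge\log(1/\omega)$ and $\gamma'=C_1(1/\Lambda+1/\sqrt J)$. Apply Lemma \ref{lem:key} with $y=\gamma'm(p-q)$, $\kappa'=\kappa/4$, $\tilde B=B$ and $\tilde b=B_\infty$. We have $\log(1+\sigma x)\ge\sigma\log(1+x)$ and $\gamma'e^\Lambda\ge e^{\Lambda/2}$. So the left side of \eqref{keycond} is at least $c\gamma'J\Lambda=cC_1(J+\Lambda\sqrt J)$. Since $k\le n/m$ and $B\ge me^{-\Lambda}$, the right side is at most
\[
C\kappa^{-1}\big(\nu+\Lambda+\log(1/\kappa)\big)+2MJ\le C(J+\Lambda\sqrt J),
\]
where we used $1/\kappa\le2\sqrt J$ and $\nu/\kappa\lesssim J$. This proves the claim.

At every other node, \eqref{score} gives $|L'_{ia}-L_{ia}|\le\gamma_\omega(|L_{ia}|+(n_a+n_{z_i})I)$, where
\[
\gamma_\omega=C\big(1/\log(1/\omega)+J^{-1/2}+\zeta_n\big).
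\]
Each row of $F(\pi)-Z^*$ has norm at most $2\min\{1,w\sum_{a\ne z_i}e^{L'_{ia}}\}$. Hence
\begin{equation}\label{onestep}
\nm{F(\pi)-Z^*}\le U(\gamma_\omega)+\frac\kappa2\nm{\pi-Z^*},
\end{equation}
where the random variable
\[
U(\gamma)=2\sum_i\min\Big\{1,\ w\sum_{a\ne z_i}\exp\big(L_{ia}+\gamma|L_{ia}|+\gamma(n_a+n_{z_i})I\big)\Big\}
\]
is increasing in $\gamma$ and does not depend on $\pi$.

We bound its mean for $\gamma\le1/2$. The inequality $\min\{1,e^{L+\gamma|L|}\}\le e^{L/2}$ and \eqref{mgf} give
\begin{equation}\label{U1}
\E U(\gamma)\le Cnkw\,e^{-(1-2\gamma)\bar nI}.
\end{equation}
Now suppose that $w=1$ and the sizes are comparable. If some $L_{ia}$ is positive, the $i$-th minimum is at most $1\le2u_i$. Otherwise, separate the terms with $L_{ia}\ge-MJ$ from the rest, and use $\min\{1,S_i\}\le2u_i$. In both cases the minimum is at most $e^{C\gamma J}(2u_i+\varrho)$. By \eqref{M},
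\begin{equation}\label{U2}
\E U(\gamma)\le4e^{C\gamma J}R.
\end{equation}

\noindent\textbf{Part Three: Multiple Iterations.} Use \eqref{U1} for Theorem \ref{thm:general} and \eqref{U2} for Theorem \ref{thm:oracle}. In each case the hypothesis provides constants $\gamma_0,c_1>0$ with $\E U(\gamma_0)\le me^{-2c_1J}$. Choose $\delta$ so that $\gamma_\delta\le\gamma_0$ for large $n$. Let $\gamma_1=o(1)$ be the value of $\gamma_\omega$ at $\omega=e^{-\sqrt J}$. By Markov's inequality, with probability at least $1-e^{-\sqrt J}$,
\[
U(\gamma_0)\le me^{-c_1J},\qquad U(\gamma_1)\le e^{2\sqrt J}\,\E U(\gamma_1).
\]
If $me^{-\sqrt J}<B\le\delta m$, then $U(\gamma_0)\le\kappa B/2$, and \eqref{onestep} gives $\nm{F(\pi)-Z^*}\le\kappa B$. If $B\le me^{-\sqrt J}$, it gives $\nm{F(\pi)-Z^*}\le U(\gamma_1)+\kappa B/2$. Thus $F$ maps the ball $\{B\le\delta m\}$ into itself and satisfies the asserted recursion there.

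Distinct relabelings of $Z^*$ are at distance at least $4m$ from each other, so $\ell(\pi,Z^*)=B$ on this ball. The events we used do not depend on how the communities are labeled, so the conclusion holds for every $\pi^{(0)}$ with $\ell(\pi^{(0)},Z^*)\le\delta m$. \qed

\subsection{Proof of Theorem \ref{thm:oracle}(ii)}
All bounds below are uniform over the initializer and the iteration.

\medskip
\noindent\textbf{Part One: Reaching a Smaller Ball.} Take $\gamma_0$ and $\delta$ so small that $\E U(\gamma_0)\le me^{-3\varepsilon J/4}$. Since $me^{-\varepsilon J/2}\ge e^{\varepsilon J/2}$, Lemma \ref{lem:finner} gives
\[
\p\big(U(\gamma_0)>me^{-\varepsilon J/2}\big)\le e^{-MJ}.
\]
By \eqref{M}, this event and $\cG^c$ contribute $o(R)$ to the expectation, and we exclude them. By \eqref{onestep}, every iterate with $s\ge\varepsilon J$ has $B\le\tilde b:=3me^{-\varepsilon J/2}$. For such $\pi$ we can take $\omega=3e^{-\varepsilon J/2}$. Then $\zeta=o(1/J)$, because $n\ge e^{\varepsilon J}$, $\alpha_0=o(n)$ and $m(p-q)\gtrsim J$.

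Let $T_0=\{i:\max_aL_{ia}>MJ\}$. By \eqref{mgf}, $\E|T_0|\le nke^{-MJ}=o(R)$. For a constant $y$, let
\[
T_y(\pi)=T_0\cup\{i:\Delta_i>y+1/(\sigma J)\}.
\]
Write $C_y$ for constants that may also depend on $y$. Let $i\notin T_y(\pi)$, so that $\sigma\Delta_i\le y+1$. If $|L_{ia}|\le MJ$, then \eqref{score} gives $|L'_{ia}-L_{ia}|\le o(1)+C\sigma\Delta_i$. If $L_{ia}<-MJ$, then $e^{L_{ia}}$ and $e^{L'_{ia}}$ are at most $C_ye^{-MJ/2}$. Nonzero nonnegative vectors satisfy $\nm{x'/\nm{x'}-x/\nm x}\le2\nm{x'-x}/\nm x$. Applying this to the two vectors of odds gives
\begin{equation}\label{row}
\nm{F(\pi)_{i\cdot}-\por_{i\cdot}}\le C_y\big[(o(1)+\sigma\Delta_i)u_i+\varrho\big],\qquad
\nm{F(\pi)_{i\cdot}-Z^*_{i\cdot}}\le C_y(u_i+\varrho).
\end{equation}

\noindent\textbf{Part Two: Reaching the Oracle Risk up to a Constant.} We claim that there are constants $C_2,y_0$ such that, for each fixed $y\ge y_0$,
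\begin{equation}\label{fine}
|T_y(\pi)|\le|T_0|+C_2(B+R)/y .
\end{equation}
Apply Lemma \ref{lem:key} at the level $y'=y+1/(\sigma J)$, with $\kappa'=C_2/y$ and $\tilde B=B+R$. Since $nk/R\le e^{CJ}$, the right side of \eqref{keycond} is less than $\varepsilon yJ/10$ if $C_2$ and $y_0$ are large.

For the left side, note that $y'/(p\tilde b)\ge\sigma x$ with $x=ce^{\varepsilon J/2}/J^2$. Put $\sigma_0=e^{-\varepsilon J/4}$, so that $\log(1+\sigma_0x)\ge\varepsilon J/5$. If $\sigma\ge\sigma_0$, the left side is at least $\varepsilon yJ/10$. If $\sigma<\sigma_0$, use $y'\ge1/(\sigma J)$ and the fact that $\log(1+\sigma x)/\sigma$ decreases in $\sigma$. The left side is then at least $\varepsilon/(10\sigma_0)\ge\varepsilon yJ/10$. This proves \eqref{fine}.

Let $Q=\sum_iu_i+R+|T_0|$, so that $\E Q\le2R$. For one large fixed $y$, \eqref{row} and \eqref{fine} give $\nm{F(\pi)-Z^*}\le CQ+B/2$. As $m\le Re^{CJ}$, all iterates after $CJ$ further steps satisfy $B\le CQ$. For these iterates and every fixed $y\ge y_0$,
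\begin{equation}\label{T}
|T_y(\pi)|\le|T_0|+CQ/y,
\end{equation}
where $C$ does not depend on $y$.

\medskip
\noindent\textbf{Part Three: Removing the Constant.} By passing to subsequences, we may assume that $\sigma\to0$ or that $\sigma$ is bounded below. If $\sigma\to0$, then $\sigma\Delta_i=o(1)$ outside $T_y(\pi)$. By \eqref{row} and \eqref{T}, the expectation in the theorem is at most $o(R)+CR/y$. Let $y\to\infty$.

Now let $\sigma$ be bounded below. Then $pm=O(J)$, so $pB=o(1)$ and $pR=O(Je^{-\varepsilon J})$. We first record a moment bound. The variable $u_i$ depends only on row $i$ of $A$, and changing one entry of that row changes $u_i$ by a factor of at most $e^{2t^*}\le C$. Given a set of at most $K+1$ nodes, recompute their $u_i$ with all entries inside the set put to zero. The new variables are within constant factors of the old ones, and are independent of each other and of the entries inside the set. It follows that
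\begin{align*}
Q_1&:=\sum_{i,j}A_{ij}u_i(u_j+\varrho)&\text{has}\quad\E Q_1&\le CpR(R+n\varrho)=o(R),\\
Q_2&:=\sum_j\ \sum_{i_1,\dots,i_K\text{ distinct}}\ \prod_{l=1}^KA_{i_lj}u_{i_l}&\text{has}\quad\E Q_2&\le C_Kn(pR)^K=o(R),
\end{align*}
where the integer $K$ is a large constant and we used $R\ge ne^{-CJ}$. If $x=\sum_iA_{ij}u_i\ge K$, the inner sum in $Q_2$ is at least $x(x-1)\cdots(x-K+1)\ge x$. Hence every set $T$ satisfies
\begin{equation}\label{star}
\sum_{j\in T}\sum_iA_{ij}u_i\le K|T|+Q_2 .
\end{equation}

Fix $y_1,y_2\ge y_0$. Let $\pi^-$ and $\pi=F(\pi^-)$ be consecutive iterates satisfying \eqref{T}, and put $T=T_{y_2}(\pi^-)$. By \eqref{row}, $\nm{\theta_{j\cdot}}\le C_{y_2}(u_j+\varrho)$ for $j\notin T$. Also $\Delta_i\le\sum_jA_{ij}\nm{\theta_{j\cdot}}+pB$. With \eqref{star}, this yields
\[
\sum_iu_i\Delta_i\le C_{y_2}Q_1+2K|T|+2Q_2+o(1)Q.
\]
Sum the first inequality of \eqref{row} over $i\notin T_{y_1}(\pi)$, bound each remaining row by $2$, and use \eqref{T} twice. The expectation in the theorem is at most
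\[
o(R)+CR/y_1+C_{y_1}KR/y_2 .
\]
Let $n\to\infty$, then $y_2\to\infty$, then $y_1\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
A node misclassified by the oracle has $u_i\ge1/2$, so $\E N\le R$. It suffices to bound $R$ from above and $\E N$ from below.

For $\rho\in[0,1]$ and $v=1/(1+\rho)$, we have $u_i\le\min\{1,S_i\}\le(\sum_{a\ne z_i}e^{vL_{ia}})^\rho$. Independence, Jensen's inequality and the identity $1-v\rho=v$ give Gallager's bound
\[
\E u_i\le\E e^{-v\rho X_{iz_i}}\Big(\sum_{a\ne z_i}\E e^{vX_{ia}}\Big)^\rho\le k^\rho\exp\big[-(1+\rho)(\min_an_a-1)\chi(v)\big].
\]
Optimizing over $\rho$ gives $R\le n\exp(-\cE+o(J))$.

For the lower bound, take $x\in[q,p]$ and $x_\pm=x\pm\eta'(p-q)$, where $\eta'\to0$ slowly. Apply Lemma \ref{lem:tilt} to $X_{iz_i}$ with $x_-$, and to every other $X_{ia}$ with $x_+$. If the first event and at least one of the others occur, then some $L_{ia}$ is positive and the oracle errs. Since $\kl(x_\pm\|p')=\kl(x\|p')+o(I)$ for $p'\in\{p,q\}$, independence shows that this has probability at least
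\[
e^{-(n/k)\kl(x\|p)-o(J)}\min\big\{1,\ ke^{-(n/k)\kl(x\|q)}\big\}.
\]
The minimum of $\kl(x\|p)+\rho\,\kl(x\|q)$ over $x$ equals $(1+\rho)\chi(1/(1+\rho))$ and is attained in $[q,p]$. By the minimax theorem,
\begin{equation}\label{dual}
\min_{q\le x\le p}\Big\{\frac nk\kl(x\|p)+\Big[\frac nk\kl(x\|q)-\log k\Big]_+\Big\}=\cE .
\end{equation}
Thus $\E N\ge n\exp(-\cE-o(J))$.

Finally, the definition of $\cE$ can be rewritten as
\begin{equation}\label{gap}
\cE-\log k=\max_{1/2\le v\le1}v^{-1}\big[(n/k)\chi(v)-\log k\big].
\end{equation}
Under \eqref{thr} this is at least $cJ$, so $R\le me^{-cJ}$ for a smaller $c$. Iterating Theorem \ref{thm:oracle}(i) and using $cJ\le\cE\le2J$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $\cZ$ be the set of labelings with $\max_a|kn_a/n-1|\le(k\log k/n)^{1/4}$. Let $\cZ^+$ be the set of labelings within one change of $\cZ$. The Chernoff bound gives
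\[
\p(z\notin\cZ)\le2k\exp\big(-\tfrac13\sqrt{(n/k)\log k}\big)\to0 .
\]
The previous theorems hold along every sequence of labelings in $\cZ^+$, and hence uniformly over $\cZ^+$.

Fix an estimator $\hat z$ and write $d=d(\hat z,z)$. Let $g_i$ be the most frequent true label among the nodes $j\ne i$ with $\hat z_j=\hat z_i$, with a fixed rule for ties and empty sets. It is a function of $(A,z_{-i})$. Put $G=|\{i:g_i\ne z_i\}|$. On $\cZ^+$,
\begin{equation}\label{vote}
G\le4d,\qquad\text{and}\qquad G=d\ \text{ if }d\le n/(4k).
\end{equation}
To see this, align $\hat z$ optimally, and let its $a$-th cluster have $c_a$ correct and $e_a$ incorrect members. If $c_a\ge e_a+2$, the cluster contributes exactly $e_a$ to $G$. This covers all clusters when $d\le n/(4k)$. Otherwise it contributes at most $2e_a+1$, which is at most $3e_a$ unless $e_a=0$. In that last case $c_a\le1$, so community $a$ has a misclassified member, and there are at most $d$ such clusters.

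For an integer $D\ge0$, let $E_i$ be the event that $z_{-i}$ extends to a member of $\cZ$ and that the distance $d$, computed without node $i$, is at most $D$. This event is determined by $(A,z_{-i})$, and the rounded oracle is the Bayes rule given $(A,z_{-i})$. So on $E_i$ the oracle errs at $i$ with no greater probability than $g_i$ does. Summing over $i$,
\begin{equation}\label{genie}
\E[N;\ z\in\cZ,\ d\le D]\le\E[G;\ z\in\cZ^+,\ d\le D+1].
\end{equation}

\noindent\textit{Proof of (i).} Let $R_-=\min_{z\in\cZ}\E[N\mid z]$. By Theorem \ref{thm:rate}, we can choose $\eta=o(1)$ with $x_n\le R_-e^{-\sqrt J}$. Taking $D=n$ in \eqref{genie} gives $\E[d;z\in\cZ^+]\ge R_-\p(z\in\cZ)/4\ge x_n$. If $x_n\ge1$, then $R_-\to\infty$, and Lemma \ref{lem:finner} gives $N\ge R_-/2$ with probability $1-o(1)$. Taking $D=\lfloor x_n\rfloor$, we obtain
\[
\tfrac12R_-\big(\p(d\le x_n)-o(1)\big)\le4(x_n+1)=o(R_-).
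\]
If $nI_*/k\le(1-\varepsilon)\log k$, then $J\le2\log k$, and \eqref{gap} gives $\cE\le(1-\varepsilon)\log k$. Hence $x_n\ge n/k$, and the last claim follows by rounding $\hat\pi$.

\medskip
\noindent\textit{Proof of (ii).} Here $\E N\ge ne^{-CJ}$ and $n\p(z\notin\cZ)=o(\E N)$. Put $x=(n/k)e^{-cJ}$ with $c$ small. By Theorem \ref{thm:rate} and Lemma \ref{lem:finner}, $n\p(N>x,z\in\cZ)=o(\E N)$. Take $D=\lfloor n/(4k)\rfloor-1$. By \eqref{vote} and \eqref{genie},
\[
(1-o(1))\E N\le\E d+x\,\p(d>D)\le(1+x/D)\,\E d=(1+o(1))\E d .
\]

For the upper bound, take $\delta$ to be half the constant in Theorem \ref{thm:oracle}. Now let $E_i$ be the event that $z_{-i}$ extends to a member of $\cZ$ and that $\ell(\pi^{(0)},Z^*)$, computed without row $i$, is at most $\delta n/k$. On $E_i$ the optimal relabeling $\phi$ of $\pi^{(0)}$ is unique and is determined by $(A,z_{-i})$. It is the same for every $i$ for which $E_i$ holds, and it puts $\pi^{(0)}$ in the ball of Theorem \ref{thm:oracle}. BCAVI commutes with relabeling, since $w=1$. Conditioning on $(A,z_{-i})$ gives
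\[
\p(E_i,\ \phi(\hat z_i)\ne z_i)=\E\big[1-\por_{i,\phi(\hat z_i)};E_i\big]
\le\E\big[1-\max_a\por_{ia}\big]+\E\big[\nm{(\phi\circ\pi^{(s)})_{i\cdot}-\por_{i\cdot}};E_i\big].
\]
By Theorem \ref{thm:oracle}(ii), the sum over $i$ is at most $\E N+o(\E R)$. Moreover $\E R=2\sum_i\E[1-\sum_a(\por_{ia})^2]\le4\E N$. All the $E_i$ hold when $z\in\cZ$ and $\ell(\pi^{(0)},Z^*)\le\delta n/k$, which proves the claim. \qed

\appendix
\section{Proofs of Other Theorems}

\subsection{Proof of Theorem \ref{thm:whole}}
\textit{Proof of (i).} The hypothesis gives $\log k\lesssim J\lesssim m$. In \eqref{dual}, the first term is at least $cJ$ unless $x$ is within a small multiple of $p-q$ from $p$, and in that case the second term is at least $cJ$. So $\cE\asymp J$.

\smallskip
\textit{The initializer.} Let $m_0=(1-o(1))n/k$ be a known integer lower bound on the sizes. Fix $f\in(0,1/10)$ and a small $\xi>0$. Call a set $S$ of $m_0$ nodes \emph{dense} if $\sum_{\{i,j\}\subset S}(A_{ij}-p)\ge-\xi m^2(p-q)$. Call its intersections with the communities its \emph{cells}. The following three bounds hold with probability $1-o(1)$.

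First, apply Lemma \ref{lem:chernoff} with $\tau=\sigma/\sqrt J$ and $x=Cm$ to each of the at most $k4^m$ subsets of single communities. The sum of $W_{ij}$ over the pairs in any such subset is at most $CJ^{-1/2}m^2(p-q)$ in absolute value. In particular, every community contains a dense set.

Second, for any $S$, the cells with fewer than $\xi'm$ members contain at most $\xi'm^2$ pairs. There are at most $e^{CmJ}$ sets $S$. By Lemma \ref{lem:chernoff} with $\tau=K\sigma$, for all $S$ the sum of $W_{ij}$ over these pairs is at most $(\xi'Ke^K+C/K)m^2(p-q)$. Choose $K$ large and then $\xi'$ small. There are at most $2/\xi'$ other cells, so for all $S$ the sum of $W_{ij}$ over all pairs within cells is at most $\xi m^2(p-q)$.

Third, suppose that $S$ has $r\ge fm_0$ members outside its largest cell. Then at least $rm_0/2$ of its pairs join different cells. Let $X_S$ be the sum of $2t^*(A_{ij}-\lambda^*)$ over these pairs, so that $\E e^{X_S}=1$. Note that $2t^*(p-\lambda^*)=\kl(p\|q)$. If $S$ is dense, the second bound therefore gives
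\[
X_S\ge\tfrac12rm_0\kl(p\|q)-C\xi mJ .
\]
There are at most $k4^m\binom nr\le e^{r\log k+Cm}$ such sets, and $m_0\kl(p\|q)/2-\log k\ge cJ$. By Markov's inequality, the probability that any of them satisfies the last display is at most $m\exp(-cfmJ+C\xi mJ+Cm)$. This tends to zero if $\xi$ is small.

Thus every dense set has all but $fm_0$ of its members in one community. Two dense sets share at least $m_0/2$ nodes if and only if this community is the same for both. So a maximal family of dense sets with pairwise intersections smaller than $m_0/2$ has exactly one member $S_a$ for each community $a$, and $\nm{1_{S_a}-Z^*_{\cdot a}}\le3fn/k$. Let $\pi^{(0)}$ be any element of $\Pi_1$ whose columns are within $3fn/k$ of the vectors $1_{S_a}$. Letting $f\to0$ slowly and taking $\delta_n=6f$, we get $Z^*\in\mathcal C$, after relabeling, with probability $1-o(1)$.

\smallskip
\textit{The iterations.} Every $\pi\in\mathcal C$ now has $\omega(\pi)\le C\delta_n$, so \eqref{onestep} holds on $\mathcal C$ with some $\gamma=o(1)$. Since $Z^*\in\mathcal C$, the projection at most doubles the distance to $Z^*$. Hence
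\[
\nm{\pi^{(s+1)}-Z^*}\le2U(\gamma)+\tfrac12\nm{\pi^{(s)}-Z^*}.
\]
By \eqref{U2}, Theorem \ref{thm:rate} and Markov's inequality, $U(\gamma)\le n\exp(-\cE+o(J))$ with probability $1-o(1)$. This proves (i).

\medskip
\noindent\textit{Proof of (ii).} Here $k\to\infty$ and $k=o(n)$. Comparing with the graph in which all pairs have law $\Ber(q)$ shows that the mutual information of $z$ and $A$ is at most
\[
\binom n2\frac{\kl(p\|q)}k\le(1-\varepsilon/2)\,n\log k .
\]
Given $\hat z$, the vector $z$ is determined by a permutation, the set of misclassified nodes and their labels. So the conditional entropy of $z$ given $A$ is at most $k\log k+n\log2+\E d(\hat z,z)\log k$. The entropy of $z$ is $n\log k$, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:ratio}}
Now $\sigma\to1$, $J\asymp mp$ and $\nu\lesssim J$. Lemma \ref{lem:key}, the claim at \eqref{coarse} and the first assertion of Lemma \ref{lem:param} did not use $q\ge c_0p$. We work on the corresponding event.

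Fix a small $\gamma>0$. Call a node \emph{bad} if it has fewer than $6\gamma mp$ neighbors in its own community, or more than $\gamma mp$ in some other community. We have $\kl(xp\|p)\ge-\log(1-p)-Cpx\log(e/x)$ for $0<x<1$, and $I\le-(1+o(1))\log(1-p)$. So the first event has probability at most $\exp[-(1-C\gamma\log(1/\gamma))J]$. The second has probability at most $k(Cq/(\gamma p))^{\gamma mp}\le e^{-2J}$.

Let $K$ be a large constant, and suppose $B\le\delta(\gamma)m$ with $\delta(\gamma)$ small enough. Lemma \ref{lem:param} and \eqref{digamma} give $2t\ge\log(\hat p/\hat q)-o(1)\ge K$ and $|2t\lambda|\le Cp$. Hence $|\lambda|\le p$. By \eqref{coarse}, all but $\kappa B/4$ nodes have $\Delta_i\le\gamma mp$. If such a node is not bad, then for $a\ne z_i$,
\[
\sum_{j\ne i}(\pi_{ja}-\pi_{jz_i})(A_{ij}-\lambda)\le-5\gamma mp+o(mp)+4pB+2\Delta_i\le-\gamma mp .
\]
So $1-F(\pi)_{iz_i}\le ke^{-K\gamma mp}\le e^{-2J}$ when $K$ is large in terms of $\gamma$. We conclude that
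\[
\nm{F(\pi)-Z^*}\le2|\{\text{bad nodes}\}|+2ne^{-2J}+\kappa B/2 .
\]
This replaces \eqref{onestep}. Repeat Part Three of Section \ref{sec:main} with a small constant $\gamma_0$, and with $\gamma_1\to0$ so slowly that the bounds above still hold and $\delta(\gamma_1)\ge e^{-\sqrt J}$. \qed

\section{Statements and Proofs of Auxiliary Lemmas}

\begin{lemma}\label{lem:chernoff}
Let $Y=\sum_{i<j}c_{ij}W_{ij}$, with fixed $|c_{ij}|\le1$ and $\sum_{i<j}|c_{ij}|\le V$. For $x>0$, with probability at least $1-e^{-x}$, we have $\tau Y\le pV\Phi(\tau)+x$ for all $\tau>0$. Here $\Phi(\tau)=e^\tau-1-\tau\le\tau^2e^\tau$, and $\Phi(\tau)\le\tau^2$ for $\tau\le1$.
\end{lemma}
\begin{proof}
By convexity of $\Phi$, we have $\log\E e^{\tau c_{ij}W_{ij}}\le p\Phi(\tau|c_{ij}|)\le p|c_{ij}|\Phi(\tau)$. Apply Markov's inequality along values of $\tau$ for which $(pV\Phi(\tau)+x)/\tau$ approaches its infimum.
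\end{proof}

\begin{lemma}\label{lem:param}
Assume $\nu\lesssim J$ and \eqref{A}, except possibly for $q\ge c_0p$. Let $\hat p=\alpha_p/(\alpha_p+\beta_p)$ and $\hat q=\alpha_q/(\alpha_q+\beta_q)$. With probability at least $1-6e^{-MJ}/n$, every $\pi$ with $\omega(\pi)\le\omega\le\omega_0$ satisfies
\[
\min\{\alpha_p+\beta_p,\ \alpha_q+\beta_q\}\ge nm/8,\qquad|\hat p-p|+|\hat q-q|\lesssim\zeta(p-q),
\]
where $\zeta=\sqrt\omega+\zeta_n$. If $q\ge c_0p$, then also $|t/t^*-1|\lesssim\zeta$ and $|\lambda-\lambda^*|\lesssim\zeta(p-q)$.
\end{lemma}
\begin{proof}
Let $N_1$ and $N_0$ count the pairs within and between communities. Then $N_1\ge n(n/k-1)/2$ and $N_0\ge n(n-\max_an_a)/2$, so both are at least $nm/4$. Put $D(\pi)=\pi\pi^T-Z^*Z^{*T}$ and $\Gamma(\pi)=\sum_{i<j}|D(\pi)_{ij}|$. Expanding in $\theta$ gives
\[
\Gamma(\pi)\le B(\max_an_a+B_\infty/2)\le2\omega nm .
\]
For $\omega_0\le1/16$, this yields $\alpha_p+\beta_p\ge N_1/2$ and $\alpha_q+\beta_q\ge N_0/2$.

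Apply Lemma \ref{lem:chernoff} with $\tau=\sigma$ and both signs, and take a union bound as in Lemma \ref{lem:key}. Except with probability $2e^{-MJ}/n$, every hard assignment $Z$ that differs from $Z^*$ in $r'$ rows satisfies
\[
\Big|\sum_{i<j}W_{ij}D(Z)_{ij}\Big|\le(p-q)\Gamma(Z)+\frac{2H(r')+MJ}\sigma .
\]
Average over $Z$ with independent rows drawn from $\pi$. The off-diagonal entries of $D(Z)$ have mean $D(\pi)$, and $\Gamma(Z)$ has mean $\Gamma(\pi)$. So the same bound holds for $\pi$, with $H(B)$ in place of $H(r')$. Since $B/n\le\omega$ and $\log k\lesssim J$, we have $H(B)\lesssim nJ\sqrt\omega$. Therefore
\[
\Big|\sum_{i<j}W_{ij}D(\pi)_{ij}\Big|\lesssim(\sqrt\omega+1/n)\,nm(p-q).
\]
Next use Lemma \ref{lem:chernoff} with $\tau=\sigma n^{-1/3}$ and $x=MJ+\log n$. Except with probability $4e^{-MJ}/n$, the sums of $W_{ij}$ within and between communities are $O(n^{-1/3}N_1(p-q))$ and $O(n^{-1/3}N_0(p-q))$. Finally,
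\[
\alpha_p-p(\alpha_p+\beta_p)=O(\alpha_0)+\sum_{i<j,\,z_i=z_j}W_{ij}+\sum_{i<j}W_{ij}D(\pi)_{ij}+O\big((p-q)\Gamma(\pi)\big),
\]
and the analogous identity holds for $q$. This proves the first assertion.

Now let $q\ge c_0p$. Then $\hat p,\hat q\in[cp,1-c]$, and their logits differ from those of $p,q$ by $O(\zeta\sigma)$. We use the standard bound
\begin{equation}\label{digamma}
\log x-1/x<\psi(x)<\log x\qquad(x>0).
\end{equation}
It gives
\[
2t=\logit\hat p-\logit\hat q+O\Big(\frac1{pnm}\Big),\qquad 2t\lambda=\log\frac{1-\hat q}{1-\hat p}+O\Big(\frac1{nm}\Big).
\]
Since $1/(pnm)\lesssim\sigma/(nJ)$, we get $t/t^*=1+O(\zeta)$. Let $\hat\lambda$ be the ratio of the two main terms. Then $|\lambda-\hat\lambda|\lesssim1/(\sigma nm)\lesssim(p-q)/(nJ)$. The numbers $\hat\lambda$ and $\lambda^*$ are the averages of the logistic function over $[\logit\hat q,\logit\hat p]$ and $[\logit q,\logit p]$. Its derivative is $O(p)$ on these intervals, so $|\hat\lambda-\lambda^*|\lesssim p\zeta\sigma=\zeta(p-q)$.
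\end{proof}

\begin{lemma}\label{lem:finner}
Let $S=\sum_iv_i$, where $v_i\in[0,1]$ is a function of the $i$-th row of $A$, and let $\mu=\E S$. Then $\p(S\ge x)\le(e\mu/x)^{x/2}$ for $x>\mu$, and $\p(S\le\mu/2)\le e^{-\mu/16}$.
\end{lemma}
\begin{proof}
Finner's inequality \cite{finner} states that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ for nonnegative functions $f_i$ of independent variables, if each variable enters at most two of the functions. Hence $\E e^{\tau S}\le\exp(\mu(e^{2\tau}-1)/2)$ for all real $\tau$. Apply Markov's inequality with $e^{2\tau}=x/\mu$ and with $e^{2\tau}=1/2$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Assume \eqref{A} and comparable sizes. Suppose that $X_{ia}$ is built from $n'$ entries with law $\Ber(p')$, where $p'\in\{p,q\}$, and that $x$ is within $o(p-q)$ of $[q,p]$. Then
\[
\p\big(|X_{ia}-2t^*n'(x-\lambda^*)|\le J^{2/3}\big)\ge\tfrac12\exp\big(-n'\kl(x\|p')-J^{2/3}\big).
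\]
Consequently $R\ge\E N\ge ne^{-CJ}$.
\end{lemma}
\begin{proof}
Change the law of the entries to $\Ber(x)$. Under the new law, $X_{ia}$ has mean $2t^*n'(x-\lambda^*)$, and the log-likelihood ratio of the new law to the old has mean $n'\kl(x\|p')$. Both have variance $O(m\sigma^2p)=O(J)$. By Chebyshev's inequality, both are within $J^{2/3}$ of their means with probability at least $1/2$. Changing the law back gives the bound.

For the last claim, use $x=q$ for $X_{iz_i}$ and $x=p$ for one other $X_{ia}$. With probability at least $e^{-CJ}$ both events occur, and then $X_{iz_i}<0<X_{ia}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bmnn} J. Banks, C. Moore, J. Neeman and P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. \emph{COLT}, 2016.
\bibitem{blei} D. M. Blei, A. Kucukelbir and J. D. McAuliffe. Variational inference: A review for statisticians. \emph{J. Amer. Statist. Assoc.} 112, 2017.
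\bibitem{cx} Y. Chen and J. Xu. Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{fc} Y. Fei and Y. Chen. Exponential error rates of SDP for block models: Beyond Grothendieck's inequality. \emph{IEEE Trans. Inform. Theory} 65, 2019. Numbering as in arXiv:1705.08391.
\bibitem{fo} U. Feige and E. Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.
\bibitem{finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{gallager} R. G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Trans. Inform. Theory} 11, 1965.
\bibitem{gz} C. Gao and A. Y. Zhang. Iterative algorithm for discrete structure recovery. \emph{Ann. Statist.} 50, 2022.
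\bibitem{hwx} B. Hajek, Y. Wu and J. Xu. Information limits for recovering a hidden community. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{lile} X. Li and C. M. Le. Variational inference: Posterior threshold improves network clustering accuracy in sparse regimes. arXiv:2301.04771, 2023.
\bibitem{lwy} B. Liu, J. Wang and M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376, 2026.
\bibitem{swm} P. Sarkar, Y. X. R. Wang and S. S. Mukherjee. When random initializations help: A study of variational inference for community detection. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem{zz16} A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.} 44, 2016.
\bibitem{zz20} A. Y. Zhang and H. H. Zhou. Theoretical and computational guarantees of mean field variational inference for community detection. \emph{Ann. Statist.} 48, 2020. Numbering as in arXiv:1710.11268.
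\bibitem{zhou} Z. Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531, 2026.
\bibitem{zl} Z. Zhou and P. Li. Rate optimal Chernoff bound and application to community detection in the stochastic block models. \emph{Electron. J. Stat.} 14, 2020.
\end{thebibliography}

\end{document}
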